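\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}

\DeclareMathOperator{\sign}{sign}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\loc}{{\rm loc}}

\title[A short construction of non-local Allen-Cahn layers]{A short construction of one-dimensional solutions of non-local Allen-Cahn equations with rough kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the energy
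$$
\frac14 \iint_{\R^{2N} \setminus (\R^N \setminus \Omega)^2} |u(x)-u(y)|^2 K(x-y)\,dx\,dy + \int_\Omega W(u(x))\,dx,
$$
where $W$ is a double-well potential and $K$ is a measurable kernel of fractional order, which may vanish away from the origin. Cozzi and Passalacqua proved that it has an essentially unique monotone one-dimensional minimizer, and estimated its decay and its energy. We give a short, self-contained proof of their results. We cut off the kernel at infinity, minimize on the whole line by rearrangement, and remove the cut-off through a form of minimality that survives pointwise limits. No boundary value problem is solved, and $W$ need not be even.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and description of the model}

This paper deals with the transition layers of a phase coexistence model with long-range interactions. Its purpose is to give a simpler proof of the results of Cozzi and Passalacqua~\cite{CP16}, whose setting we now recall.

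For $\Omega \subseteq \R^N$, let
$$
\E_K(u,\Omega) := \K_K(u,\Omega) + \int_\Omega W(u)\,dx, \qquad
\K_K(u,\Omega) := \frac14 \iint_{\R^{2N} \setminus (\R^N \setminus \Omega)^2} |u(x)-u(y)|^2 K(x-y)\,dx\,dy.
$$
The kernel $K$ is measurable. For some $s \in (0,1)$, $0<\lambda \le \Lambda$ and $r_0>0$, it satisfies almost everywhere
\begin{gather}
K(z) = K(-z), \tag{K1} \label{K1} \\
\lambda \chi_{B_{r_0}}(z)\, |z|^{-N-2s} \le K(z) \le \Lambda |z|^{-N-2s}. \tag{K2} \label{K2}
\end{gather}
Lower bounds on the energy require the first of the following stronger conditions, and explicit limits require the second:
\begin{gather}
\lambda |z|^{-N-2s} \le K(z) \le \Lambda |z|^{-N-2s}, \tag{K2$'$} \label{K2p} \\
K(z) = a(z/|z|)\, |z|^{-N-2s} \quad \text{with } \lambda \le a \le \Lambda. \tag{K2$''$} \label{K2pp}
\end{gather}
The potential $W : \R \to [0,+\infty)$ belongs to $C^{2,\beta}_\loc(\R)$ for some $\beta \in (0,1)$, and
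\begin{gather}
W>0 \text{ in } (-1,1), \tag{W1} \label{W1} \\
W(\pm1) = W'(\pm1) = 0, \tag{W2} \label{W2} \\
W''(\pm1)>0. \tag{W3} \label{W3}
\end{gather}
The Euler-Lagrange equation of $\E_K$ is
\begin{equation} \label{EL}
L_K u = W'(u) \quad \text{in } \R^N,
\end{equation}
where
$$
L_K u(x) := \frac12 \int_{\R^N} \delta_z u(x) K(z)\,dz, \qquad \delta_z u(x) := u(x+z)+u(x-z)-2u(x).
$$

\smallskip

For the fractional Laplacian, increasing solutions of~\eqref{EL} on the line were obtained in~\cite{CSM05,CS15} through a local extension problem, and in~\cite{PSV13} as limits of minimizers on long intervals. The second method was carried over in~\cite{CP16} to all kernels satisfying~\eqref{K1} and~\eqref{K2}, for even $W$. De Pas, Dipierro, Piccinini and Valdinoci~\cite{DDPV25} extended it to degenerate wells, which we do not consider. They also treated non-even potentials, under an additional slow oscillation condition on $K$. See~\cite{DDV26} for a survey.

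Working on intervals is costly when the kernel is rough. The proof in~\cite{CP16} needs interior and boundary regularity for Dirichlet problems, a priori energy bounds for minimizers, three barriers and five sliding arguments. The paper~\cite{DDPV25} builds on the same regularity theory.

We work on the whole line from the start. If $K$ has bounded support, then layers have finite energy, and a minimizer is found by rearrangement. The main observation is that minimality amounts to the equation together with an inequality in which $u$ enters only through $W$, namely~\eqref{Dpos} below. Both pass to pointwise limits. Hence Helly's theorem removes the restriction on the support of $K$, with no uniform estimate of any kind, and the same principle identifies the limits of the layer at infinity. One sliding argument then gives uniqueness, one barrier gives both decay estimates, and one asymptotic formula for the energy density gives the growth of the energy.

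Several ingredients are borrowed. The rearrangement inequality and its use for layers of finite energy are due to Alberti and Bellettini~\cite{AB98}; see also~\cite{A00}. Kernels were cut off at infinity by Cozzi and Valdinoci~\cite[Section~5]{CV17} in the construction of plane-like minimizers. Our regularity proof is a special case of the semigroup method of Bass~\cite{B09} and K\"uhn~\cite{K19}. The sliding method is that of~\cite{BN91}. The barrier comes from~\cite{PSV13,CP16}, and the change of variables in Proposition~\ref{densprop} is used in~\cite{CP16} for $s=1/2$. The proof of Theorem~\ref{thm3} is a version of the calibration of Cabr\'e, Erneta and Felipe-Navarro~\cite{CEF22,CEF23}. All of these steps are proved below. Beyond basic real and Fourier analysis, we quote only the two textbook facts stated in Subsection~\ref{basicsec}.

\section{Main results}

We first fix the notion of minimizer.

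\begin{definition}
A measurable function $u : \R^N \to \R$ is a \emph{class~A minimizer} for $\E_K$ if, for every bounded domain $\Omega$, we have $\E_K(u,\Omega)<+\infty$ and $\E_K(u,\Omega) \le \E_K(v,\Omega)$ whenever $v=u$ a.e.\ outside $\Omega$.
\end{definition}

For non-integer $\gamma>0$, the space $C^\gamma(\R^N)$ consists of the functions with bounded derivatives of orders $0,\dots,\lfloor\gamma\rfloor$, the last ones being uniformly H\"older continuous with exponent $\gamma-\lfloor\gamma\rfloor$. A \emph{solution} of~\eqref{EL} is a bounded function, locally of class $C^\gamma$ for some $\gamma>2s$, that satisfies the equation at every point. We set
$$
\X := \Big\{ u \in L^1_\loc(\R) : \lim_{x\to\pm\infty} u(x) = \pm1 \Big\}, \qquad
\Psi_s(R) := \begin{cases} R^{1-2s} & \text{if } s<1/2, \\ \log R & \text{if } s=1/2, \\ 1 & \text{if } s>1/2. \end{cases}
$$
Let $\G_*(u)$ and $\G^*(u)$ be the lower and upper limits of $\E_K(u,[-R,R])/\Psi_s(R)$ as $R\to+\infty$, and let $\G(u)$ be their common value when they agree. The interaction of a ball with its complement is
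$$
\T_K(u,R) := \int_{B_R} \int_{\R^N \setminus B_R} |u(x)-u(y)|^2 K(x-y)\,dy\,dx.
$$

The main result is the following. For even $W$ it gives~\cite[Theorem~1]{CP16}. That evenness should be unnecessary was suggested in~\cite[Remark~2.4]{CP16}.

\begin{theorem} \label{thm1}
Let $N=1$ and $s\in(0,1)$, and assume~\eqref{K1}, \eqref{K2} and~\eqref{W1}--\eqref{W3}. Then $\E_K$ has a class~A minimizer $u_0 \in \X \cap C^{1+2s+\alpha}(\R)$, for some $\alpha>0$, with $u_0'>0$. If $W$ is even on $[-1,1]$, then $u_0$ is odd. Up to translations, $u_0$ is the only solution of~\eqref{EL} in $\X$ with values in $[-1,1]$, and in particular the only non-decreasing one.

There is $C\ge1$ such that, for large $|x|$ and $R$,
\begin{gather}
|u_0(x)-\sign x| \le C|x|^{-2s}, \qquad u_0'(x) \le C|x|^{-1-2s}, \label{decay} \\
\T_K(u_0,R) \le CR^{1-2s}, \qquad \G^*(u_0)<+\infty. \label{upper}
\end{gather}
Under~\eqref{K2p}, we also have
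\begin{equation} \label{lower}
\T_K(u_0,R) \ge C^{-1}R^{1-2s}, \qquad \G_*(u_0)>0.
\end{equation}
If $s=1/2$ and~\eqref{K2pp} holds, so that $K(z)=\lambda_\star|z|^{-2}$, then $\G(u_0)$ exists and equals $2\lambda_\star$.
\end{theorem}

We also give short proofs of the two companion results of~\cite{CP16}. Neither is used for Theorem~\ref{thm1}. For $N\ge2$, write $z=(z',z_N)$ and define
$$
k(t) := \frac1\varpi \int_{\R^{N-1}} K\Big(z',\frac t\varpi\Big)\,dz', \qquad
\varpi := \Big( \int_{\R^{N-1}} (1+|y'|^2)^{-\frac{N+2s}2}\,dy' \Big)^{-\frac1{2s}}.
$$
As we check in Section~\ref{thm2sec}, Theorem~\ref{thm1} applies to $k$. In the next statement $u_0$, $\G_*$ and $\G^*$ refer to this kernel, and $\omega_{N-1}$ is the measure of the unit ball of $\R^{N-1}$.

\begin{theorem} \label{thm2}
Let $N\ge2$ and $s\in(0,1)$, and assume~\eqref{K1}, \eqref{K2} and~\eqref{W1}--\eqref{W3}. Then $u^*(x):=u_0(\varpi x_N)$ is a class~A minimizer for $\E_K$, and it has the following properties.
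\begin{itemize}
\item If $s<1/2$, then $\T_K(u^*,R) \le CR^{N-2s}$ for large $R$. Under~\eqref{K2p}, also $\T_K(u^*,R) \ge C^{-1}R^{N-2s}$.
\item If $s\ge1/2$, then $\T_K(u^*,R)=o(R^{N-1}\Psi_s(R))$ as $R\to+\infty$, and
\begin{equation} \label{Nlimits}
\liminf_{R\to+\infty} \frac{\E_K(u^*,B_R)}{R^{N-1}\Psi_s(R)} = \frac{\omega_{N-1}}\varpi\,\G_*(u_0), \qquad
\limsup_{R\to+\infty} \frac{\E_K(u^*,B_R)}{R^{N-1}\Psi_s(R)} = \frac{\omega_{N-1}}\varpi\,\G^*(u_0).
\end{equation}
\item If $s>1/2$, both limits equal $\omega_{N-1}\E_k(u_0,\R)/\varpi$. If $s=1/2$ and~\eqref{K2pp} holds, both equal $2\lambda_\star\omega_{N-1}/\varpi$, where $\lambda_\star := \varpi^{2s}\int_{\R^{N-1}}K(y',1)\,dy'$.
\end{itemize}
\end{theorem}

The minimality of $u^*$ comes from a general property of monotone solutions.

\begin{theorem} \label{thm3}
Let $N\ge1$ and $s\in(0,1)$, and assume~\eqref{K1}, \eqref{K2} and~\eqref{W2}. Let $u\in C^{1+2s+\gamma}(\R^N)$, with $\gamma>0$, be a solution of~\eqref{EL}. Suppose that $\partial_{x_N}u>0$ and that $u(x',x_N)\to\pm1$ as $x_N\to\pm\infty$, for every $x'$. Then $u$ is a class~A minimizer for $\E_K$.
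\end{theorem}

Section~\ref{regsec} treats regularity and Section~\ref{auxsec} contains the other tools. Theorems~\ref{thm3}, \ref{thm1} and~\ref{thm2} are proved in Sections~\ref{thm3sec}, \ref{thm1sec} and~\ref{thm2sec}. Conditions~\eqref{K1}, \eqref{K2} and~\eqref{W2} are assumed from now on, and $C$, $c$ denote positive constants that may vary.

\section{Regularity of the solutions} \label{regsec}

\subsection{Basic definitions} \label{basicsec}

A bounded measurable function $u$ is a \emph{distributional solution} of~\eqref{EL} if
\begin{equation} \label{distr}
\int u\,L_K\varphi = \int W'(u)\,\varphi \quad \text{for every } \varphi\in C_c^\infty(\R^N).
\end{equation}
This makes sense because $\|\delta_z\varphi\|_{L^1} \le C_\varphi\min\{1,|z|^2\}$, so that for any kernel $H\ge0$
\begin{equation} \label{L1}
\|L_H\varphi\|_{L^1} \le C_\varphi \int \min\{1,|z|^2\}H(z)\,dz.
\end{equation}
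To justify the use of Fubini's theorem we will replace $K$ by the integrable kernel $K^\varepsilon := K\chi_{\{|z|>\varepsilon\}}$. If $u$ and $\phi$ are bounded and $\phi$ has compact support, then by symmetry
\begin{equation} \label{parts}
\frac12 \iint (u(x)-u(y))(\phi(x)-\phi(y))K^\varepsilon(x-y)\,dx\,dy = -\int \phi\,L_{K^\varepsilon}u = -\int u\,L_{K^\varepsilon}\phi.
\end{equation}
By~\eqref{L1}, $L_{K^\varepsilon}\varphi \to L_K\varphi$ in $L^1$ as $\varepsilon\to0$. If $u\in C^\gamma(\R^N)$ with $\gamma>2s$, then $|\delta_zu| \le C\min\{1,|z|^{\min\{\gamma,2\}}\}$, and so $L_{K^\varepsilon}u\to L_Ku$ uniformly. For such $u$, therefore, \eqref{distr} is equivalent to the pointwise equation.

We use two classical facts on the real line.
\begin{itemize}
\item[(A)] (L\'evy-Khintchine formula, \cite[Theorem~8.1]{S99}.) Let $H\ge0$ be even, with $\int\min\{1,z^2\}H<+\infty$, and let $\psi_H(\xi):=\int(1-\cos\xi z)H(z)\,dz$. For each $t>0$, the function $e^{-t\psi_H}$ is the Fourier transform $\int e^{-i\xi x}\,d\mu_t(x)$ of a probability measure $\mu_t$.
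\item[(B)] (H\"older spaces and differences, \cite[Sections~2.5.7 and~2.5.12]{T83}.) Let $\sigma\in(0,4)$ be non-integer. If $v$ is bounded and continuous and $\|\delta_h\delta_hv\|_{L^\infty}\le C|h|^\sigma$ for $|h|\le1$, then $v\in C^\sigma(\R)$.
\end{itemize}

\subsection{Semilinear equations}

Since we only meet entire solutions, the operator can be inverted by a convolution.

\begin{proposition} \label{regprop}
Let $N=1$. Every distributional solution of~\eqref{EL} agrees a.e.\ with a solution of class $C^{1+2s+\alpha}(\R)$, for some $\alpha>0$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $J(z):=\lambda|z|^{-1-2s}\chi_{\{|z|\ge r_0\}}$, an integrable kernel. By~\eqref{K2}, $K+J=\lambda|z|^{-1-2s}+H$ with $0\le H\le K$. Hence $\psi_{K+J}(\xi)=c|\xi|^{2s}+\psi_H(\xi)$. By~(A), $e^{-t\psi_H}$ is the transform of a probability measure $\mu_t$, and $e^{-ct|\xi|^{2s}}$ is the transform of a smooth probability density $p_t$. As $\xi^2e^{-c|\xi|^{2s}}$ and its derivative are in $L^2$, we have $(1+|x|)p_1''\in L^2$, and thus $p_1''\in L^1$. By scaling, $\|p_t''\|_{L^1}=Ct^{-1/s}$. The probability density
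$$
g := \int_0^{+\infty} e^{-t}\,p_t*\mu_t\,dt
$$
has transform $1/(1+\psi_{K+J})$, and
\begin{equation} \label{gest}
\|\delta_hg\|_{L^1} \le \int_0^{+\infty}\|\delta_hp_t\|_{L^1}\,dt \le \int_0^{+\infty}\min\{4,Ch^2t^{-1/s}\}\,dt \le C|h|^{2s}.
\end{equation}

\emph{Step 2.} Let $u$ be a distributional solution and put $f:=u-W'(u)-L_Ju$, where $L_Ju=J*u-\|J\|_{L^1}u$. For $\varphi\in C_c^\infty(\R)$, \eqref{distr} gives $u*(\varphi-L_{K+J}\varphi)=f*\varphi$. Taking Fourier transforms shows that $g*(\varphi-L_{K+J}\varphi)=\varphi$. Hence $u*\varphi=g*f*\varphi$ for all $\varphi$, and we may identify $u$ with the continuous function $g*f$.

Suppose that $u\in C^\gamma(\R)$ with $\gamma\in[0,1+\beta]\setminus\{1\}$, where $\gamma=0$ means bounded and continuous. Then $f\in C^\gamma(\R)$, since $W'\in C^{1,\beta}_\loc$. By~\eqref{gest},
$$
\|\delta_h\delta_hu\|_{L^\infty} = \|\delta_hg*\delta_hf\|_{L^\infty} \le C|h|^{2s+\gamma}.
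$$
By~(B), $u\in C^\sigma(\R)$ for every non-integer $\sigma\in(0,2s+\gamma]$. Starting from $\gamma=0$, we reach $\gamma=1+\beta$ in finitely many steps. One more step ends the proof.
\end{proof}

A monotone function that agrees a.e.\ with a continuous one agrees with it everywhere. Monotone distributional solutions thus need no modification.

\section{Auxiliary results} \label{auxsec}

\subsection{A barrier and a strong maximum principle}

In this subsection $N=1$.

\begin{lemma} \label{barlem}
Let $m>0$. For large $R$, the function $\eta_R(x):=(1+x^2/R^2)^{-(1+2s)/2}$ satisfies $L_K\eta_R\le m\eta_R$ in $\R$.
\end{lemma}

\begin{proof}
Let $\eta:=\eta_1$ and $\rho:=(1+|x|)/2$, so that $\eta(x)$ is comparable to $\rho^{-1-2s}$. We have $|\eta''|\le C\rho^{-3-2s}$ on $[x-\rho,x+\rho]$. Splitting the integral at $|z|=\rho$, we find
$$
\int_\R \frac{|\delta_z\eta(x)|}{|z|^{1+2s}}\,dz \le C\rho^{-3-2s}\rho^{2-2s} + 2\rho^{-1-2s}\|\eta\|_{L^1} + C\rho^{-2s}\eta(x) \le C\eta(x).
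$$
By~\eqref{K2} and scaling, $|L_K\eta_R|\le CR^{-2s}\eta_R$.
\end{proof}

\begin{lemma} \label{smplem}
Let $w\ge0$ be bounded and continuous, with $L_Kw=0$ at every zero of $w$. Then $w>0$ or $w\equiv0$.
\end{lemma}

\begin{proof}
If $w(x)=0$, then $\int w(x+z)K(z)\,dz=0$, so $w$ vanishes in $(x-r_0,x+r_0)$. The zero set is therefore open and closed.
\end{proof}

\subsection{Minimality and its stability}

Since $W\ge0=W(\pm1)$, replacing $v$ by $\max\{-1,\min\{v,1\}\}$ does not increase its energy. We refer to this as \emph{truncation}. A \emph{perturbation} is a bounded measurable function $\phi$ with compact support. Consider the condition
\begin{equation} \label{Dpos}
\D_K(u,\phi) := \K_K(\phi,\R^N) + \int_{\R^N} \big[W(u+\phi)-W(u)-W'(u)\phi\big]\,dx \ge 0,
\end{equation}
in which the value $+\infty$ is allowed.

\begin{lemma} \label{critlem}
Let $u\in C^{1+2s+\gamma}(\R^N)$ solve~\eqref{EL}, with $|u|\le1$. If $u$ is a class~A minimizer, then~\eqref{Dpos} holds for all perturbations. Conversely, if~\eqref{Dpos} holds for all perturbations with $|u+\phi|\le1$, then $u$ is a class~A minimizer.
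\end{lemma}

\begin{proof}
Let $\Omega$ be bounded. Then $\E_K(u,\Omega)$ is finite, because $u$ is bounded and Lipschitz. If the perturbation $\phi$ vanishes outside $\Omega$, expanding the square and using~\eqref{parts} gives
$$
\K_{K^\varepsilon}(u+\phi,\Omega) = \K_{K^\varepsilon}(u,\Omega) + \K_{K^\varepsilon}(\phi,\R^N) - \int\phi\,L_{K^\varepsilon}u.
$$
Let $\varepsilon\to0$. By monotone convergence and~\eqref{EL}, $\E_K(u+\phi,\Omega)=\E_K(u,\Omega)+\D_K(u,\phi)$. Both claims follow, the second one by truncation.
\end{proof}

We call $u:\R\to[-1,1]$ \emph{$K$-minimal} if it satisfies~\eqref{distr}, and~\eqref{Dpos} for all perturbations. This property is invariant under translations. It is also closed under pointwise convergence.

\begin{lemma} \label{stablem}
Let $0\le K_n\le K$ be even kernels with $K_n\to K$ a.e. If $u_n$ is $K_n$-minimal and $u_n\to u$ pointwise, then $u$ is $K$-minimal.
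\end{lemma}

\begin{proof}
By~\eqref{L1}, $L_{K_n}\varphi\to L_K\varphi$ in $L^1$. Also, $\D_K(u_n,\phi)\ge\D_{K_n}(u_n,\phi)\ge0$. Both conditions now pass to the limit by dominated convergence.
\end{proof}

\subsection{Increasing rearrangement}

The next inequality is that of~\cite{AB98}. It needs no monotonicity of $K$.

\begin{lemma} \label{rearrlem}
For every $u\in\X$ with $|u|\le1$ there is a non-decreasing $u^\sharp\in\X$ such that $xu^\sharp(x)\ge0$ for all $x$ and $\E_K(u^\sharp,\R)\le\E_K(u,\R)$.
\end{lemma}

\begin{proof}
For $a\in(-1,1)$, the set $\{u>a\}$ differs from $(0,+\infty)$ by a bounded set. Put
$$
\ell(a) := \int_\R \big(\chi_{(0,+\infty)}-\chi_{\{u>a\}}\big)\,dx, \qquad u^\sharp(x) := -1+\big|\{a\in(-1,1):\ell(a)<x\}\big|.
$$
For $a<b$ we have $\ell(b)-\ell(a)=|\{a<u\le b\}|$, so $\ell$ is non-decreasing and right-continuous. It follows that $\{u^\sharp>a\}=(\ell(a),+\infty)$. Thus $u^\sharp\in\X$ is non-decreasing and has the same function $\ell$ as $u$. The images of Lebesgue measure under $u$ and $u^\sharp$ then agree on $(-1,1)$. As $W(\pm1)=0$, we get $\int W(u^\sharp)=\int W(u)$.

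Fix $z>0$ and $a<b$. The sets $A=\{u(\cdot+z)>b\}$ and $B=\{u>a\}$ satisfy
$$
|A\setminus B| \ge \Big(\int_\R(\chi_A-\chi_B)\Big)_+ = \big(z+\ell(a)-\ell(b)\big)_+.
$$
Since $(q-p)_+^2$ is twice the area of the triangle $\{(a,b):p\le a<b<q\}$, integration in $a$ and $b$ gives
$$
\int_\R|u(x+z)-u(x)|^2\,dx \ge \int_\R\big(u(x+z)-u(x)\big)_+^2\,dx \ge 2\iint_{-1<a<b<1}\big(z+\ell(a)-\ell(b)\big)_+\,da\,db.
$$
For $u^\sharp$ both inequalities are equalities, because it is non-decreasing and its sets $A$, $B$ are half-lines. Multiplying by $K(z)/2$ and integrating over $z>0$, we obtain $\K_K(u^\sharp,\R)\le\K_K(u,\R)$. Finally, replace $u^\sharp$ by $u^\sharp(\cdot+\ell(0))$ to get the sign condition.
\end{proof}

\subsection{Some integral computations}

Let $u:\R^N\to[-1,1]$ be measurable, and define its energy density by
$$
E_u(x) := \frac14\int_{\R^N}|u(x+z)-u(x)|^2K(z)\,dz + W(u(x)).
$$
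Then, for $\varepsilon\in(0,1)$,
\begin{align}
\E_K(u,B_R) &= \int_{B_R}E_u + \frac14\T_K(u,R), \label{split} \\
\T_K(u,R) &\le C\varepsilon^{-2s}R^{N-2s} + 4\int_{B_R\setminus B_{(1-\varepsilon)R}}E_u. \label{Tup}
\end{align}
The first formula follows from~\eqref{K1}. The second holds because a point of $B_{(1-\varepsilon)R}$ contributes at most $4\int_{\{|z|>\varepsilon R\}}K$ to $\T_K$, while any point $x$ contributes at most $4E_u(x)$.

If~\eqref{K2p} holds and $u\to\pm1$ uniformly as $x_N\to\pm\infty$, then for large $R$
\begin{equation} \label{Tlow}
\T_K(u,R) \ge cR^{N-2s}.
\end{equation}
Indeed, for $x\in B_{R/4}(\frac R2e_N)$ and $y\in B_{R/4}(-2Re_N)$ we have $|u(x)-u(y)|\ge1$ and $K(x-y)\ge\lambda(3R)^{-N-2s}$.

\section{Proof of Theorem~\ref{thm3}} \label{thm3sec}

This section is needed only for Theorem~\ref{thm2}. By Lemma~\ref{critlem}, it suffices to prove~\eqref{Dpos} for a perturbation $\phi$ with $|u+\phi|\le1$.

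\emph{Step 1.} Let $\phi_t:=u(\cdot+te_N)-u$ and $\phi_{\pm\infty}:=\pm1-u$. For each $x$ there is a unique $\tau(x)\in[-\infty,+\infty]$ with $\phi_{\tau(x)}(x)=\phi(x)$. The function $\tau$ is measurable, since $\{\tau>t\}=\{\phi>\phi_t\}$. By~\eqref{EL}, $L_K\phi_t=W'(u+\phi_t)-W'(u)$. Therefore
$$
\int_{\R^N}\big[W(u+\phi)-W(u)-W'(u)\phi\big]\,dx = \int_{\R^N}\int_0^{\tau(x)}L_K\phi_t(x)\,\partial_t\phi_t(x)\,dt\,dx =: I.
$$
Let $I_\varepsilon$ be the last integral with $K^\varepsilon$ in place of $K$. We have $\partial_t\phi_t>0$ and $\int_0^{\tau(x)}\partial_t\phi_t(x)\,dt=\phi(x)$, which is integrable. Since $L_{K^\varepsilon}\phi_t\to L_K\phi_t$ uniformly in $x$ and $t$, it follows that $I_\varepsilon\to I$.

\emph{Step 2.} Given $x$ and $y$, write $a(t)=\phi_t(x)$, $b(t)=\phi_t(y)$, $p=\tau(x)$ and $q=\tau(y)$. By Fubini's theorem and symmetry,
$$
I_\varepsilon = \frac12\iint\Big[\int_0^p(b-a)a'\,dt+\int_0^q(a-b)b'\,dt\Big]K^\varepsilon(x-y)\,dx\,dy.
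$$
Since $a(0)=b(0)=0$, an integration by parts shows that the bracket equals
$$
-\frac12\big(a(p)-b(q)\big)^2+\int_p^q\big(a(t)-a(p)\big)b'(t)\,dt.
$$
The last integral is non-negative for either order of $p$ and $q$, because $a$ and $b$ are increasing. As $a(p)=\phi(x)$ and $b(q)=\phi(y)$, we conclude that $I_\varepsilon\ge-\K_K(\phi,\R^N)$. Letting $\varepsilon\to0$ gives~\eqref{Dpos}. \qed

\section{Proof of Theorem~\ref{thm1}} \label{thm1sec}

Let $N=1$ and assume~\eqref{W1}--\eqref{W3}. Denote by $\mathcal M$ the set of non-decreasing functions $u:\R\to[-1,1]$ with $xu(x)\ge0$ for all $x$. By Helly's selection theorem, every sequence in $\mathcal M$ has a subsequence that converges pointwise to an element of $\mathcal M$. By~\eqref{W1} and the sign condition,
\begin{equation} \label{MX}
u\in\mathcal M \text{ belongs to } \X \text{ as soon as } W \text{ vanishes at both limits } u(\pm\infty).
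\end{equation}

\subsection{Minimizers for kernels with bounded support}

\begin{lemma} \label{cutlem}
For $n\ge r_0$, let $K_n:=K\chi_{(-n,n)}$. There is a $K_n$-minimal function $u_n\in\mathcal M$.
\end{lemma}

\begin{proof}
The kernel $K_n$ satisfies~\eqref{K1} and~\eqref{K2}. The function $h(x):=\max\{-1,\min\{x,1\}\}$ satisfies $\int|h(x+z)-h(x)|^2dx\le2z^2$, and $\int z^2K_n<+\infty$. So the infimum of $\E_{K_n}(\cdot,\R)$ over $\X$ is finite. By truncation and Lemma~\ref{rearrlem}, there is a minimizing sequence in $\mathcal M$. A subsequence converges pointwise to some $u_n\in\mathcal M$, whose energy does not exceed the infimum by Fatou's lemma. In particular $W(u_n)$ is integrable, and $u_n\in\X$ by~\eqref{MX}. Thus $u_n$ minimizes the energy over $\X$. Having finite energy, it is also a class~A minimizer.

For $\varphi\in C_c^\infty(\R)$, the vanishing of the first variation reads
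$$
\frac12\iint(u_n(x)-u_n(y))(\varphi(x)-\varphi(y))K_n(x-y)\,dx\,dy+\int W'(u_n)\varphi=0.
$$
The double integral converges absolutely by the Cauchy-Schwarz inequality. Letting $\varepsilon\to0$ in~\eqref{parts}, we see that the first term is $-\int u_nL_{K_n}\varphi$. Hence $u_n$ is a distributional solution. Proposition~\ref{regprop} and Lemma~\ref{critlem} now show that it is $K_n$-minimal.
\end{proof}

\subsection{Minimizers for general kernels}

\begin{proposition} \label{existprop}
There is a class~A minimizer $u_0\in\X\cap C^{1+2s+\alpha}(\R)$ for $\E_K$ that solves~\eqref{EL}, with $u_0(0)=0$ and $u_0'>0$.
\end{proposition}

\begin{proof}
A subsequence of the functions $u_n$ of Lemma~\ref{cutlem} converges pointwise to some $u_0\in\mathcal M$, which is $K$-minimal by Lemma~\ref{stablem}. By Proposition~\ref{regprop} and Lemma~\ref{critlem}, $u_0$ is a solution of class $C^{1+2s+\alpha}(\R)$ and a class~A minimizer. By continuity, $u_0(0)=0$.

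Let $a$ be one of the limits $u_0(\pm\infty)$. The constant $a$ is a pointwise limit of translates of $u_0$, so it is $K$-minimal, again by Lemma~\ref{stablem}. The equation gives $W'(a)=0$. For $\varphi\in C_c^\infty(\R)$, the upper bound in~\eqref{K2} then yields
$$
0\le\frac1R\,\D_K\big(a,\varphi(\cdot/R)\big)\le C_\varphi R^{-2s}+\int_\R\big[W(a+\varphi)-W(a)\big]\,dx.
$$
Let $R\to+\infty$, and then let $\varphi$ tend boundedly to $(1-a)\chi_{(0,1)}$, with support in $(0,1)$. We get $W(a)\le W(1)=0$. By~\eqref{MX}, $u_0\in\X$.

Since $u_0'\in C^{2s+\alpha}(\R)$, we may differentiate~\eqref{EL} under the integral sign to obtain
\begin{equation} \label{lin}
L_Ku_0'=W''(u_0)\,u_0'.
\end{equation}
As $u_0'\ge0$ and $u_0$ is not constant, Lemma~\ref{smplem} gives $u_0'>0$.
\end{proof}

By~\eqref{W3}, we can fix $d\in(0,1)$ and $m>0$ such that $W''\ge m$ on $I_-:=[-1,-1+d]$ and on $I_+:=[1-d,1]$. We also fix $A>0$ such that $u_0(x)\in I_\pm$ for $\pm x\ge A$.

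\begin{proposition} \label{uniqprop}
Every solution $v\in\X$ of~\eqref{EL} with $|v|\le1$ is a translate of $u_0$. If $W$ is even on $[-1,1]$, then $u_0$ is odd.
\end{proposition}

\begin{proof}
Increasing $A$, we may suppose that also $v(x)\in I_\pm$ for $\pm x\ge A$. The function $w_t:=v-u_0(\cdot+t)$ tends to $0$ at infinity. If it is positive somewhere, it has a positive maximum at a point $x_t$, where $L_Kw_t(x_t)\le0$. Thus
$$
u_0(x_t+t)<v(x_t) \qquad\text{and}\qquad W'(u_0(x_t+t))\ge W'(v(x_t)).
$$
If $x_t\le-A$, both arguments of $W'$ lie in $I_-$. If $x_t+t\ge A$, both lie in $I_+$. Neither can happen, since $W'$ is strictly increasing on these intervals. Hence
\begin{equation} \label{trap}
-A<x_t<A-t.
\end{equation}
In particular, the closed set $\{t:w_t\le0\text{ in }\R\}$ contains $2A$. It is bounded below, because $w_t(A)\to v(A)+1>0$ as $t\to-\infty$. Let $\tau$ be its minimum. By~\eqref{trap}, the points $x_t$ have a limit point $\bar x$ as $t\uparrow\tau$, and $w_\tau(\bar x)=0$ by continuity. At every zero of $w_\tau$ the equation gives $L_Kw_\tau=0$. Lemma~\ref{smplem}, applied to $-w_\tau$, shows that $v=u_0(\cdot+\tau)$.

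If $W$ is even, we may take $v(x)=-u_0(-x)$. Then $u_0(\tau)=v(0)=0$, so $\tau=0$.
\end{proof}

\subsection{Further estimates}

\begin{proposition}
The function $u_0$ satisfies~\eqref{decay}.
\end{proposition}

\begin{proof}
Take $\eta_R$ from Lemma~\ref{barlem}, and choose $M>0$ so that $w:=u_0'-M\eta_R\le0$ on $[-A,A]$. Since $u_0'$ is integrable and uniformly continuous, $w$ tends to $0$ at infinity. If $w$ were positive somewhere, it would have a positive maximum outside $[-A,A]$. At that point~\eqref{lin} would give $0\ge L_Kw\ge mw>0$, which is absurd. Hence $u_0'\le M\eta_R$. This is the second estimate in~\eqref{decay}, and the first follows by integration.
\end{proof}

\begin{proposition} \label{densprop}
The density $E_{u_0}$ is bounded, and
\begin{equation} \label{dens}
E_{u_0}(x)=\int_{|x|}^{+\infty}K(z)\,dz+o(|x|^{-2s}) \quad\text{as } |x|\to+\infty.
\end{equation}
\end{proposition}

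\begin{proof}
The density is bounded because $u_0$ is bounded and Lipschitz. By~\eqref{W2} and~\eqref{decay}, $W(u_0(x))=O(|x|^{-4s})$. Set
$$
F_x(\zeta):=\tfrac14|u_0(x+x\zeta)-u_0(x)|^2-\chi_{(-\infty,-1)}(\zeta).
$$
Substituting $z=x\zeta$ and using~\eqref{K1} and~\eqref{K2}, we obtain
$$
\Big|E_{u_0}(x)-W(u_0(x))-\int_{|x|}^{+\infty}K\Big|
=\Big|\int_\R F_x(\zeta)K(x\zeta)\,|x|\,d\zeta\Big|
\le\frac\Lambda{|x|^{2s}}\int_\R\frac{|F_x(\zeta)|}{|\zeta|^{1+2s}}\,d\zeta.
$$
Since $u_0\in\X$, we have $F_x(\zeta)\to0$ as $|x|\to+\infty$, for each $\zeta\ne-1$. Moreover $|F_x|\le1$. As $|y|u_0'(y)$ is bounded, the mean value theorem gives $|F_x(\zeta)|\le C\zeta^2$ for $|\zeta|\le1/2$. The last integral therefore tends to $0$ by dominated convergence.
\end{proof}

The remaining claims of Theorem~\ref{thm1} now follow. Proposition~\ref{densprop} and~\eqref{K2} give
\begin{equation} \label{densup}
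E_{u_0}(x)\le C(1+|x|)^{-2s}, \qquad\text{and hence}\qquad \int_{-R}^RE_{u_0}\le C\Psi_s(R) \quad \text{for large } R.
\end{equation}
Then~\eqref{Tup}, with $\varepsilon=1/2$, and~\eqref{split} yield~\eqref{upper}. Under~\eqref{K2p}, formula~\eqref{dens} gives $E_{u_0}(x)\ge c|x|^{-2s}$ for large $|x|$, so that $\G_*(u_0)>0$. Together with~\eqref{Tlow}, this proves~\eqref{lower}. Finally, if $s=1/2$ and $K(z)=\lambda_\star|z|^{-2}$, then $E_{u_0}(x)=(\lambda_\star+o(1))/|x|$ and $\T_K(u_0,R)=O(1)$. By~\eqref{split}, $\G(u_0)=2\lambda_\star$. \qed

\section{Proof of Theorem~\ref{thm2}} \label{thm2sec}

The substitution $z'=ty'/\varpi$ gives
$$
k(t)=\frac{|t|^{N-1}}{\varpi^N}\int_{\R^{N-1}}K\Big(\frac t\varpi(y',1)\Big)\,dy'.
$$
Hence $k$ is even and $k(t)\le C|t|^{-1-2s}$. Restricting the integral to $|y'|<1$, we get $k(t)\ge c|t|^{-1-2s}$ for $|t|<\varpi r_0/\sqrt2$. So Theorem~\ref{thm1} applies to $k$. Under~\eqref{K2pp}, the same formula gives $k(t)=\lambda_\star|t|^{-1-2s}$.

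By definition, $k(t)\,dt$ is the image of the measure $K(z)\,dz$ under $z\mapsto\varpi z_N$. Consequently
$$
L_Ku^*(x)=(L_ku_0)(\varpi x_N) \qquad\text{and}\qquad E_{u^*}(x)=E_{u_0}(\varpi x_N),
$$
where $E_{u_0}$ is computed with $k$. Thus $u^*$ solves~\eqref{EL}, and it is a class~A minimizer by Theorem~\ref{thm3}.

Each section $\{x_N=t\}$ of $B_R\setminus B_{(1-\varepsilon)R}$ is an annulus, or a ball, of radial width at most $\sqrt{2\varepsilon}\,R$. Its measure is therefore at most $C\sqrt\varepsilon\,R^{N-1}$. By~\eqref{Tup} and~\eqref{densup},
$$
\T_K(u^*,R)\le C\varepsilon^{-2s}R^{N-2s}+C\sqrt\varepsilon\,R^{N-1}\Psi_s(R),
$$
with $C$ independent of $\varepsilon$. For $s<1/2$, this and~\eqref{Tlow} give the two stated bounds.

Let now $s\ge1/2$, so that $R^{1-2s}=o(\Psi_s(R))$. Letting $R\to+\infty$ and then $\varepsilon\to0$, we find that $\T_K(u^*,R)=o(R^{N-1}\Psi_s(R))$. Next, with $\rho:=\varpi R$,
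$$
\int_{B_R}E_{u^*}=\frac{\omega_{N-1}R^{N-1}}\varpi\int_{-\rho}^\rho\Big(1-\frac{t^2}{\rho^2}\Big)^{\frac{N-1}2}E_{u_0}(t)\,dt.
$$
The weight differs from $1$ by at most $Nt^2/\rho^2$. By~\eqref{densup}, removing it changes the last integral by $O(R^{1-2s})$. We apply~\eqref{split} to both $u^*$ and $u_0$ and use~\eqref{upper}, obtaining
$$
\frac{\E_K(u^*,B_R)}{R^{N-1}}=\frac{\omega_{N-1}}\varpi\,\E_k(u_0,[-\rho,\rho])+o(\Psi_s(R)).
$$
Since $\Psi_s(\rho)/\Psi_s(R)\to1$, this proves~\eqref{Nlimits}. If $s>1/2$, then $\G(u_0)=\E_k(u_0,\R)$ by monotone convergence. If $s=1/2$ and~\eqref{K2pp} holds, then $\G(u_0)=2\lambda_\star$ by Theorem~\ref{thm1}. \qed

\end{document}
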